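# A short proof of Silvestre's theorem on singular solutions of nondivergence parabolic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Silvestre proved that, for every $\alpha\in(0,4)$, some uniformly parabolic nondivergence equation in the plane has a solution that is homogeneous of degree $\alpha$ and analytic away from one space-time point. We prove this in a few lines by differentiating a difference of two powers. The equation obtained is $u_t=a\,\Delta u$, with an explicit scalar coefficient. Two independent appendices treat the other two principal statements of Silvestre's paper. One of these had only been verified numerically.

## 1. Introduction

Let $\Omega=((-\infty,0]\times\mathbb R^2)\setminus\{(0,0)\}$, and consider
$$u_t=a_{ij}(t,x)\,\partial_{ij}u,\qquad \lambda I\le (a_{ij})\le\Lambda I,\qquad 0<\lambda\le\Lambda. \tag{1}$$

**Known results.** Solutions of (1) are Hölder continuous, by Krylov and Safonov [5]. Safonov [8] showed that the exponent can be arbitrarily small for elliptic equations in three dimensions. For parabolic equations two dimensions suffice, by the main theorem of Silvestre [9, Theorem 1.1]. For each $\alpha\in(0,4)$ it gives a continuous function on $(-\infty,0]\times\mathbb R^2$ that is parabolically homogeneous of degree $\alpha$, is analytic in $\Omega$, and solves an equation (1) there.

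The simplest earlier proof I know is the original one. It uses the function
$$(|x|^2+t)(|x|^2-t)^{\alpha/2-1} \tag{2}$$
and has four steps:

1. Replace (1) by two inequalities for the Pucci operators.
2. Diagonalize the Hessian, and check that $u_t$ and $u_r/r$ are positive.
3. Bound these quantities and $u_{rr}$ by scaling and compactness.
4. Choose $\lambda$ small and then $\Lambda$ large.

**What is new.** We prove the following stronger statement by a more direct argument.

**Theorem 1.** *Let $\alpha\in(0,4)$. For all sufficiently large $K$, the function*
$$u(t,x)=(K|x|^2-t)^{\alpha/2}-(|x|^2-Kt)^{\alpha/2}$$
*is continuous on $(-\infty,0]\times\mathbb R^2$, is analytic in $\Omega$, and satisfies $u(\rho^2t,\rho x)=\rho^\alpha u(t,x)$ for $\rho>0$. In $\Omega$ it solves*
$$u_t=a(t,x)\,\Delta u,\qquad \frac1{4K}\le a\le\frac K4,$$
*where the scalar function $a$ is analytic in $\Omega$.*

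Silvestre's theorem follows with $a_{ij}=a\,\delta_{ij}$.

The idea is that $(|x|^2-t)^{\alpha/2}$ has positive Laplacian and negative time derivative. Take a copy that varies quickly in space, and subtract a copy that varies quickly in time. The first dominates $\Delta u$ and the second dominates $u_t$. Both derivatives are then positive, and $a$ is their quotient.

Powers of $|x|^2-t$ are the building blocks in [9], and also in the earlier blow-up examples of Pierre and Schmitt [7]. Defining a coefficient as a quotient is a standard device; see [4] for a recent use in one dimension. The new ingredient is the difference of two rescaled copies.

## 2. Proof of Theorem 1

Put $\beta=\alpha/2$ and $\gamma=|\beta-1|<1$. Take $K$ with $K^{1-\gamma}\ge 6/\beta$, and note that $6/\beta>3$. Write
$$u=p^\beta-q^\beta,\qquad p=K|x|^2-t,\qquad q=|x|^2-Kt.$$
Continuity and homogeneity are clear, and $u$ is analytic in $\Omega$ because $p,q>0$ there. With $R=(p/q)^{\beta-1}$, the chain rule gives
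$$u_t=\beta q^{\beta-1}(K-R),\qquad \Delta u=4\beta q^{\beta-1}(KR\,\theta_1-\theta_2),$$
where
$$\theta_1=\frac{\beta K|x|^2-t}{K|x|^2-t},\qquad \theta_2=\frac{\beta|x|^2-Kt}{|x|^2-Kt}.$$
Each $\theta_i$ is a weighted average of $\beta$ and $1$, so it lies in $[\beta/2,2]$. Since $K^{-1}\le p/q\le K$, we have $K^{-\gamma}\le R\le K^\gamma\le K/3$. Hence
$$\tfrac23K\le K-R\le K,\qquad 1\le KR\,\theta_1-\theta_2\le\tfrac23K^2 .$$
So $a=u_t/\Delta u$ is analytic in $\Omega$ and lies between $1/(4K)$ and $K/4$. $\blacksquare$

## 3. Remarks

**Comparison with the original proof.** The argument above uses no Pucci operators, no eigenvalues and no compactness. It also gives the coefficient and its bounds explicitly.

The change of function is needed for this. For small $\alpha$, the function (2) solves no equation $u_t=a\Delta u$ with $a>0$. Its time derivative is positive, while its Laplacian at $t=-1$, $|x|^2=2$ tends to $-8/27$ as $\alpha\to0$.

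**The singularity.** We have
$$u(0,x)=(K^\beta-1)|x|^\alpha,\qquad u(t,0)=-(K^\beta-1)|t|^{\alpha/2}.$$
For $\alpha\ne2$, therefore, $u$ is no better than parabolically $C^\alpha$ at the origin.

For $\alpha=2$, both $u$ and (2) are multiples of $|x|^2+t$. A singular example of this degree is
$$|x|^2+t+\varepsilon\, t^2/(|x|^2-t),\qquad \varepsilon>0\text{ small}.$$
Its time derivative is $1+O(\varepsilon)$ and its Laplacian is $4+O(\varepsilon)$, uniformly in $\Omega$. The time derivative equals $1$ on $\{t=0\}$ and $1-\varepsilon$ on $\{x=0\}$, so it is discontinuous at the origin.

**Higher dimensions.** In $\mathbb R^d$ with $d\ge2$, one adds $(d-2)/2$ to both $\theta_1$ and $\theta_2$. Since $KR\ge1$, the same $u$ works, with a different positive lower bound for $a$.

## Appendices

The proof of the main theorem is complete and uses nothing below. The appendices concern the two further results of [9], on the equation
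$$u_t=F(D^2u)\quad\text{in }Q_1,\qquad Q_\rho=(-\rho^2,0]\times B_\rho. \tag{3}$$
Here $F$ is uniformly elliptic: $\lambda\operatorname{tr}Y\le F(X+Y)-F(X)\le\Lambda\operatorname{tr}Y$ for all $Y\ge0$. In particular, $F$ is Lipschitz. Notation is local to each appendix.

## Appendix A. No singularity with a homogeneous final profile

This is [9, Theorem 1.3]. The first step is Silvestre's. We replace his use of the strong maximum principle by a comparison of orders of vanishing.

We quote one standard consequence of the Krylov–Safonov estimate [5, 10]: if $u$ is a viscosity solution of (3), then $u_t$ is continuous in $Q_{1/2}$.

**Theorem 2.** *In any dimension, let $u$ solve (3) and be analytic in $Q_1\setminus\{(0,0)\}$. If $u(0,\cdot)$ is homogeneous of degree two, then $u$ is analytic at $(0,0)$ as well.*

*Proof.* The function $u_t(0,x)=F(D^2u(0,x))$ is homogeneous of degree zero and continuous at $0$. Hence it is a constant $c$. Put $v=u-u(0,\cdot)-ct$. Then $v(0,\cdot)=0$, and for $x\ne0$,
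$$|v_t|=|F(D^2u)-F(D^2u(0,\cdot))|\le C|D^2v|.$$

Fix $x_0\neq0$, and suppose $v\not\equiv0$ near $(0,x_0)$. Then $v=t^jh$ there, with $j\ge1$, $h$ analytic and $h(0,\cdot)\not\equiv0$. The inequality becomes $|jh+th_t|\le C|t|\,|D^2h|$. Letting $t\to0$ gives $h(0,\cdot)\equiv0$, a contradiction.

So $u_t=c$ near $(0,x_0)$, and by analytic continuation $u_t=c$ for all $t<0$. Thus $u(t,x)=u(-\frac12,x)+c(t+\frac12)$, which is analytic in $Q_1$. $\blacksquare$

## Appendix B. A fully nonlinear singularity, without numerics

Statement 1.2 of [9] asserts that (3) has a solution with an isolated singularity. It is called an "(almost) Theorem" there, because the five-dimensional candidate is checked numerically. I know of no earlier proof. We prove the statement in the same dimension, with a modified function.

Identify $\mathbb R^5$ with the space $V$ of traceless symmetric $3\times3$ matrices, with inner product $x\cdot y=\frac23\operatorname{tr}(xy)$. Cartan's cubic is $P(x)=4\det x=\frac43\operatorname{tr}x^3$. Define
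$$\sigma=\sqrt{|x|^2+T^2}-T,\qquad w(T,x)=\frac{P(x)}\sigma,\qquad u(t,x)=w\big(t+\tfrac12|x|^2,\,x\big),$$
and set $u(0,0)=0$.

**Theorem 3.** *The function $u$ is continuous for $t\le0$ and analytic there except at $(0,0)$, where it is not twice differentiable in $x$. For some $\rho>0$ and some uniformly elliptic $F$, it solves $u_t=F(D^2u)$ in $Q_\rho\setminus\{(0,0)\}$.*

The rescaling $\rho^{-2}u(\rho^2t,\rho x)$ gives the example in $Q_1$.

The elliptic solution $P(x)/|x|$ is due to Nadirashvili, Tkachev and Vlăduţ [6], whose method of comparing ordered eigenvalues we use. The function $w$ is Silvestre's, and his candidate is $w+P/12$. Comparing the top eigenvalue of a difference of Hessians with its trace is also the main step in Chu's elliptic examples [3]. The new device is the substitution $T=t+|x|^2/2$, which produces the term $u_tI$ in (5) below.

### B.1. Derivatives

Put $\xi=x/\sigma$, $k=2/(1+|\xi|^2)$ and $G(\xi)=kP(\xi)$. Then $k|\xi|^2=2-k$ and $\xi\cdot\nabla G=(1+k)G$. Differentiating $\sigma^2+2T\sigma=|x|^2$ gives $\nabla_x\sigma=k\xi$ and $\sigma_T=-k$. It follows that
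$$w_T=\sigma G,\qquad w_{TT}=k^2G,\qquad \nabla_xw_T=kG\xi+(I-k\,\xi\otimes\xi)\nabla G .$$
Also $D_x^2w=H(\xi)$, where, with all terms evaluated at $\xi$,
$$H=D^2P-G\,I-k(\xi\otimes\nabla P+\nabla P\otimes\xi)+k^2(2+k)P\,\xi\otimes\xi. \tag{4}$$
The map $H$ is smooth and odd on $V$.

Now take $T=t+|x|^2/2$ with $t\le0$. Then $\sigma>0$ except at the origin, and $2T\le|x|^2$ gives $(1-\sigma)|\xi|^2\le1$. So $\sigma\to0$ and $\limsup|\xi|\le1$ as $(t,x)\to(0,0)$. The chain rule gives $u_t=\sigma G$ and
$$D^2u=H(\xi)+u_tI+\sigma(\xi\otimes b+b\otimes\xi), \tag{5}$$
where $b=\nabla_xw_T+\frac12w_{TT}\,x$ is bounded near the origin. Taking the trace,
$$\Delta u=\operatorname{tr}H(\xi)+(7-2k+2k^2)\,\sigma G+k^2|\xi|^2\,\sigma^2G. \tag{6}$$

### B.2. The eigenvalues of $H$

Conjugation by $O(3)$ preserves the inner product and $P$. Write $V=\mathcal D\oplus\mathcal E$, where $\mathcal D$ consists of the diagonal matrices and $\mathcal E$ of the matrices with zero diagonal. The space $\mathcal E$ has the orthonormal basis
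$$f_j=\tfrac{\sqrt3}2(e_i\otimes e_l+e_l\otimes e_i),\qquad \{i,j,l\}=\{1,2,3\}.$$
For $\zeta\in V$ and $v=\sum v_jf_j$,
$$D^2P(\zeta)[v,v]=8\operatorname{tr}(\zeta v^2)=-6\sum_j\zeta_{jj}v_j^2+6\sum_{i\ne j}\zeta_{ij}v_iv_j. \tag{7}$$

On $\mathcal D$ use polar coordinates
$$\xi=r\operatorname{diag}\big(\cos\theta,\ \cos(\theta-\tfrac{2\pi}3),\ \cos(\theta+\tfrac{2\pi}3)\big).$$
Every element of $V$ is conjugate to such a matrix with $0\le\theta\le\pi/3$. Set
$$p=\cos3\theta,\qquad q=\sin3\theta,\qquad s=kr,\qquad g=kr^3=2r-s.$$
Then $P=r^3p$ and $G=gp$. For $0\le r\le1$ we have $g\le r\le s\le1$, and both $ds/dr$ and $dg/dr$ lie in $[0,2]$.

For $\xi\in\mathcal D$, the vectors $\nabla P$ and $\nabla G$ lie in $\mathcal D$, and $H(\xi)$ preserves $\mathcal D$ and $\mathcal E$. By (4) and (7), each $f_j$ is an eigenvector, with eigenvalue
$$\mu_j=-6\xi_{jj}-G(\xi). \tag{8}$$
On $\mathcal D$, in the polar frame $(e_r,-e_\theta)$, formula (4) gives the matrix
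$$B=\begin{pmatrix}(3s-s^3)p&3sq\\ 3sq&(s-8r)p\end{pmatrix}.$$
Call its eigenvalues $\nu_-\le\nu_+$. Summing all five eigenvalues,
$$-\operatorname{tr}H=(7g+s^3)p=r(2-k)(7+k^2)\,p. \tag{9}$$

### B.3. Two lemmas

**Lemma 4.** *Let $\xi\in\mathcal D$ with $|\xi|\le1$, and let $\zeta\in V$. If $\partial_\zeta H(\xi)[v,v]\le0$ for all $v\in\mathcal E$, then $\zeta=0$.*

*Proof.* Since $v$ is orthogonal to $\xi$ and $\nabla P(\xi)$, formula (4) gives
$$\partial_\zeta H(\xi)[v,v]=D^2P(\zeta)[v,v]-(\nabla G\cdot\zeta)|v|^2.$$
Let $z$ be the diagonal part of $\zeta$, and suppose $z\ne0$. Taking $v=f_j$ gives the middle inequality in
$$3|z|\le\max_j(-6z_{jj})\le\nabla G\cdot z\le3|z|.$$
The first inequality follows from the polar form of $z$. Equality there forces $P(z)>0$.

The last inequality follows from
$$\nabla G=\frac{dg}{dr}\,p\,e_r-\frac{3g}r\,q\,e_\theta .$$
Equality there forces $q=\pm1$, with $z$ a positive multiple of $-q\,e_\theta$. Then $z$ has polar angle $\theta-q\pi/2$, so $P(z)=-|z|^3<0$. This is a contradiction.

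Hence $z=0$. By (7), the traceless form $\sum_{i\ne j}\zeta_{ij}v_iv_j$ is nonpositive, so it vanishes. $\blacksquare$

**Lemma 5.** *If $|\xi|,|\xi'|\le1$ and $H(\xi)\le H(\xi')$, then $\xi=\xi'$.*

*Proof.* In Steps 1 and 2, let $0<r\le1$ and $0\le\theta\le\pi/6$, which is the case $P\ge0$. Put $y=\sin(\frac\pi6-\theta)\in[0,\frac12]$. Then $p=3y-4y^3$ is strictly increasing in $y$.

*Step 1: the middle eigenvalue is $\mu_2$.* By (8),
$$\mu_1<0,\qquad \mu_2=8ry^3+sp\in[0,r+s],\qquad \mu_3=6r\cos(\tfrac\pi3-\theta)-gp\ \ge\ \mu_2 .$$
Since $\det B<0$, we have $\nu_-<0$. Moreover $B\ge sB_0$, where
$$B_0=\begin{pmatrix}2p&3q\\3q&-7p\end{pmatrix},\qquad \det(B_0-2I)=-5(1-p)^2\le0.$$
Thus $\nu_+\ge2s\ge\mu_2$. So $\mu_2$ is the middle eigenvalue of $H$, and it is simple if $y<\frac12$. The sum of the top two eigenvalues is $S=\mu_3+\nu_+$.

*Step 2: monotonicity.* For $y>0$, both $\mu_2$ and $-\operatorname{tr}H$ are positive and strictly increasing in $r$ and in $y$. Their ratio
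$$J=\frac{\mu_2}{-\operatorname{tr}H}=\frac{k+8y^2/(3-4y^2)}{(2-k)(7+k^2)}$$
is strictly increasing in $y$. It is also increasing in $k$, hence decreasing in $r$.

We claim that $S$ is nonincreasing in $y$ and strictly increasing in $r$. Put $h=2g-s^3/2\in[0,2g]$ and $A=3s+h$. Then
$$\nu_+=N-(h+s^3)p,\qquad N=\sqrt{A^2p^2+9s^2q^2}\in[Ap,A].$$
For $0<p<1$,
$$\partial_p\nu_+\le\frac{A^2-9s^2}A-h\le h\le2g,\qquad 
\partial_p\mu_3=-\frac{2r\sin(\frac\pi3-\theta)}q-g\le-2g.$$
So $\partial_pS\le0$.

The top unit eigenvector $(v_1,v_2)$ of $B$ can be taken with nonnegative entries. It satisfies $v_2^2=\frac12(1-Ap/N)\le\frac12(1-p)$. Therefore
$$\partial_r\nu_+=(\partial_rB)[v,v]\ge-8pv_2^2\ge-4p(1-p).$$
Since $\partial_r\mu_3\ge3-2p$, we get $\partial_rS\ge3-6p+4p^2>0$. This proves the claim.

*Step 3: $H(\xi)=H(\xi')$.* Primes denote values at $\xi'$. By the min–max principle, each ordered eigenvalue of $H(\xi)$ is at most the corresponding one of $H(\xi')$.

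By Step 1, (9) and oddness, the middle eigenvalue has the sign of $P$, and the trace has the opposite sign. So $P(\xi)$ and $P(\xi')$ have the same sign. Replacing $(\xi,\xi')$ by $(-\xi',-\xi)$ if necessary, we may assume that both are zero or both are positive.

Suppose both are positive. Then
$$\mu_2\le\mu_2',\qquad -\operatorname{tr}H\ge-\operatorname{tr}H',\qquad J\le J',\qquad S\le S'.$$
If $y'<y$, the first inequality forces $r'>r$, which contradicts the third. So $y'\ge y$, and the second inequality gives $r'\le r$. The fourth now gives $r'=r$, and then the second gives $y'=y$.

In both cases $G(\xi)=G(\xi')$ and the traces agree. The matrix $H(\xi')-H(\xi)$ is nonnegative and traceless, so it vanishes.

*Step 4: $\xi=\xi'$.* By Step 1, $H$ vanishes only at $0$. So we may assume $\xi,\xi'\ne0$, and then $y=y'$.

Suppose $y<\frac12$. The middle eigenline of $H(\xi)$ is spanned by the matrix $f_2$. The eigenlines of $f_2$ are spanned by $e_2$ and $e_1\pm e_3$, and they determine the three axes of $\xi$ up to order. So $\xi$ and $\xi'$ are diagonal in a common basis, and (8) gives $\xi=\xi'$.

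Suppose $y=\frac12$. Then $\xi=r\operatorname{diag}(1,-\frac12,-\frac12)$. The negative eigenspace of $H(\xi)$ consists of the matrices in $V$ that annihilate $e_1$. It therefore determines the axis of $\xi$. Since $r=r'$, again $\xi=\xi'$. $\blacksquare$

### B.4. Proof of Theorem 3

Analyticity follows from $\sigma>0$, and continuity at the origin from $u=\sigma^2P(\xi)$. We have $u(0,x)=P(x)/|x|+O(|x|^3)$. The leading term is homogeneous of degree two, odd and nonzero, so it is not a quadratic form. Hence $u(0,\cdot)$ is not twice differentiable at $0$.

For two points $Z,Z'\in Q_\rho\setminus\{(0,0)\}$, with primes denoting values at $Z'$, put
$$M=D^2u(Z)-D^2u(Z'),\qquad m=u_t(Z)-u_t(Z'),\qquad\delta=|\xi-\xi'|.$$
We claim that, for some $\rho,c,C>0$ and all such pairs,
$$|\operatorname{tr}M|\le C(\delta+|m|),\qquad \lambda_{\max}(M)\ge m+c\,\delta. \tag{10}$$

The first bound follows from (6), because $\sigma G-\sigma'G'=m$ and
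$$\sigma^2G-\sigma'^2G'=(\sigma+\sigma')m-\sigma\sigma'(G-G').$$

When $\delta=0$, the second bound follows by testing (5) on a unit vector orthogonal to $\xi$. Suppose it fails for every $\rho$ and $c$. Then there are $Z_n,Z_n'\to(0,0)$ with $\delta_n>0$ and
$$M_n-m_nI\le(\delta_n/n)\,I.$$
Conjugating both points, we may assume $\xi_n\in\mathcal D$. Along a subsequence, $\xi_n\to\xi$, $\xi_n'\to\xi'$ and $(\xi_n-\xi_n')/\delta_n\to\zeta$, where $|\xi|,|\xi'|\le1$ and $|\zeta|=1$. By (5), $H(\xi)\le H(\xi')$, so $\xi=\xi'$ by Lemma 5.

For a unit vector $v\in\mathcal E$ we have $v\cdot\xi_n=0$ and $|v\cdot\xi_n'|\le\delta_n$. So (5) gives
$$\big(H(\xi_n)-H(\xi_n')\big)[v,v]\le\delta_n/n+O(\sigma_n'\delta_n).$$
Dividing by $\delta_n$ and passing to the limit gives $\partial_\zeta H(\xi)[v,v]\le0$. This contradicts Lemma 4 and proves (10).

It remains to build $F$, by the usual extension formula (compare [9, Lemma 5.1]). Let $\varepsilon=\min(1,c)/(2C)$, and define
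$$\mathcal M(X)=\varepsilon\operatorname{tr}X+\max_{1/2\le\tau\le3/2}\tau\,\lambda_{\max}(X).$$
This operator is uniformly elliptic, with constants $\varepsilon$ and $\varepsilon+\frac32$. Choosing $\tau=1+\frac12\operatorname{sgn}m$ and using (10),
$$\mathcal M(M)\ge-\tfrac12(c\delta+|m|)+m+\tfrac12|m|+\tfrac12c\delta=m. \tag{11}$$
Set
$$F(X)=\inf_{Z'\in Q_\rho\setminus\{(0,0)\}}\Big\{u_t(Z')+\mathcal M\big(X-D^2u(Z')\big)\Big\}.$$
The infimum is finite because $u_t$ and $D^2u$ are bounded. It is uniformly elliptic with the same constants as $\mathcal M$ (see [2, Chapter 2] for such operators). By (11), $F(D^2u(Z))\ge u_t(Z)$, and the choice $Z'=Z$ gives equality. $\blacksquare$
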